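\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\Nar}{Nar}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
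\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The tree property at even cardinals]{A simpler proof of the tree property at all regular even cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Golshani's theorem that the tree property can hold at all regular even cardinals. The same construction gives his theorem on double successors of singular cardinals. Weakly compact cardinals replace the measurable cardinals in the hypotheses, and GCH is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

A regular cardinal $\kappa$ has the \emph{tree property}, written $\TP(\kappa)$, if every tree of height $\kappa$ with levels of size less than $\kappa$ has a cofinal branch. This is true of $\aleph_0$ by K\"onig's lemma and false of $\aleph_1$ by Aronszajn's theorem. Mitchell \cite{Mi72} forced it at the double successor of a regular cardinal. Magidor asked whether it can hold at every regular cardinal above $\aleph_1$; see \cite{long} for results on long intervals.

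One difficulty lies at double successors of singular strong limit cardinals. Cummings and Foreman \cite{CF} obtained the tree property at one such cardinal from supercompactness. Friedman and Halilovi\'c \cite{FHa} reduced the hypothesis to hypermeasurability, and Friedman, Honzik and Stejskalov\'a \cite{FHS} combined $\TP(\aleph_{\omega+2})$ with larger finite gaps at $\aleph_\omega$. Golshani \cite{Go} treated all singular cardinals at once. We prove his result in the following form.

\begin{theorem}\label{thm:A}
Let $2\le n<\omega$, let $\lambda>\kappa$ be weakly compact, and let $\kappa$ be $H(\lambda^{+(n-1)})$-hypermeasurable. Then some generic extension $W$ satisfies:
\begin{enumerate}
\item[(a)] $\kappa$ is inaccessible.
\item[(b)] Each singular cardinal $\delta<\kappa$ is strong limit, with $2^\delta=\delta^{+n}$.
\item[(c)] $\TP(\delta^{++})$ holds for each singular cardinal $\delta<\kappa$.
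\end{enumerate}
\end{theorem}

A cardinal is \emph{even} if it has the form $\aleph_{2\cdot\xi}$. Friedman and Honzik \cite{FHo} obtained the tree property at the even cardinals below a strong limit $\aleph_\omega$ with $2^{\aleph_\omega}=\aleph_{\omega+2}$. The main result of \cite{Go} extends the tree property to all regular even cardinals.

\begin{theorem}\label{thm:B}
Let $\lambda<\eta$ be weakly compact cardinals above $\kappa$, and let $\kappa$ be $H(\eta^+)$-hypermeasurable. Then some generic extension $W$ satisfies:
\begin{enumerate}
\item[(a)] $\kappa$ is inaccessible.
\item[(b)] Every regular even cardinal below $\kappa$ has the tree property.
\item[(c)] Each singular cardinal below $\kappa$ is strong limit.
\end{enumerate}
Thus $W_\kappa$ satisfies ZFC together with the tree property at all regular even cardinals.
\end{theorem}

For measurable $\lambda$ and $\eta$, and $n=3$, these give Theorems 1.1 and 1.4 of \cite{Go}. The local result in Theorem 1.3 of that paper is treated in Remark \ref{rem:local}.

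We keep Golshani's plan, a preparation by Mitchell forcings followed by Radin forcing with collapses, and his arrangement of the even cardinals. Three changes shorten the proof.

\begin{enumerate}
\item At inaccessible cardinals we replace the Cohen part of Mitchell's forcing by a product of Silver forcings. One fusion lemma then lifts the embedding, without the auxiliary extension, the factor ultrapowers or Woodin's surgery. Lifting by fusion is due to Friedman and Thompson \cite{FT}, who used Kanamori's perfect trees \cite{Ka80}. Honzik and Verner \cite{HV} adapted it to partial functions, and perfect trees were applied to the tree property in \cite{FHa,FHo}.

\item The tree property given by our Mitchell forcing at $\rho^{++}$ survives every forcing which is a union of $\rho$ directed sets. This one statement handles all the cardinals in both theorems, and no quotient of Radin forcings is analysed. The closest result is that of Honzik and Stejskalov\'a \cite{HS}, which covers $\rho^+$-c.c.\ forcings lying in the Cohen part of the Mitchell extension. Centered forcings and weak Kurepa trees are treated in \cite{HLS}. Our argument uses the systems of Magidor and Shelah \cite{MS}.

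\item The same fusion lemma gives guiding generics modulo the club filter, so they do not depend on any measure. The Radin points can then be ordinals. We take maximal sequences of measures, and maximality shows that $\kappa$ can stay regular. No characterization of the generic filters is needed.
\end{enumerate}

Sections \ref{sec:pres} and \ref{sec:mitchell} contain the arguments about trees. Section \ref{sec:model} builds the models, and Sections \ref{sec:A} and \ref{sec:B} deduce the two theorems.

We write $p\le q$ when $p$ is the stronger condition. A forcing is $\rho$-closed if decreasing sequences of length less than $\rho$ have lower bounds. Inaccessible cardinals are uncountable. A cardinal $\kappa$ is $H(\theta)$-hypermeasurable if it is the critical point of some $j:V\to M$ with $j(\kappa)>\theta$ and $H(\theta)\subseteq M$. We assume the basic theory of reverse Easton iterations and of lifting embeddings, as in \cite{Cu10}.

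\section{Preservation lemmas}\label{sec:pres}

We use the following standard facts; see \cite{Cu10} and, for (b), \cite[Proposition 7.9]{Ka}.

\begin{fact}\label{fact}
Let $\lambda$ be regular and uncountable.
\begin{enumerate}
\item[(a)] (Easton) If $\bP$ is $\lambda$-c.c.\ and $\bQ$ is $\lambda$-closed, then $\bP$ is $\lambda$-c.c.\ in $V^{\bQ}$, and $\bQ$ adds no sequence of ordinals of length less than $\lambda$ to $V^{\bP}$.
\item[(b)] (Kurepa) A tree of height $\lambda$ whose levels have size less than a fixed $\mu<\lambda$ has a cofinal branch.
\item[(c)] If $\lambda$ is weakly compact, it remains so after forcing of size less than $\lambda$. Moreover, every transitive model $\cM$ of size $\lambda$ with $\lambda\in\cM$ and ${}^{<\lambda}\cM\subseteq\cM$ has an elementary embedding with critical point $\lambda$ into a transitive model.
\end{enumerate}
\end{fact}

A set $b\subseteq\lambda$ is \emph{fresh} over a model if the model contains $b\cap\delta$ for all $\delta<\lambda$, but not $b$. The next lemma is well known; compare \cite{Un}.

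\begin{lemma}\label{lem:square}
If $\lambda$ is regular and $\bP\times\bP$ is $\lambda$-c.c., then $\bP$ adds no fresh subset of $\lambda$.
\end{lemma}

\begin{proof}
Work below a condition forcing that $\dot b$ is fresh. Recursively choose increasing $\delta_i<\lambda$ and pairs $(p_i,p_i')$, for $i<\lambda$, such that $p_i$ and $p_i'$ give the same value to $\dot b\cap\delta_i$ but disagree about an ordinal below $\delta_{i+1}$. These pairs form an antichain.
\end{proof}

\begin{definition}
Let $\rho$ be an infinite cardinal and $\lambda=\rho^{++}$. The \emph{level} of a node $(\gamma,\xi)\in\lambda\times\rho^+$ is $\gamma$. A \emph{system} is a sequence $\la <_i:i<\rho\ra$ of strict partial orders on $\lambda\times\rho^+$ such that the $<_i$-predecessors of any node lie on lower levels and are linearly ordered by $<_i$.

The principle $\Nar(\rho)$ says that for every system there are $\gamma_0<\lambda$ and a set $Y$ with at most $\rho$ nodes on each level such that the following holds. For every $\delta<\lambda$ there is a node $t$ of level at least $\delta$ such that $Y$ contains every node $u$ with level in $[\gamma_0,\delta)$ and $u<_it$ for some $i$.
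\end{definition}

A system is coded by a subset of $\lambda$. Witnesses for it remain witnesses in any larger model with the same $\rho^+$ and $\rho^{++}$.

Call a set of conditions \emph{directed} if any two of its members have a common extension in the set.

\begin{lemma}\label{lem:centered}
If $\Nar(\rho)$ holds and $\bP=\bigcup_{i<\rho}P_i$ with each $P_i$ directed, then $\bP$ forces $\TP(\rho^{++})$.
\end{lemma}

\begin{proof}
As $\bP$ is $\rho^+$-c.c., it preserves $\rho^+$ and $\lambda=\rho^{++}$. Let $\dot T$ name a tree of height $\lambda$ with levels of size at most $\rho^+$. Passing to a disjoint union of $\rho^+$ copies, we may assume that its $\gamma$-th level is $\{\gamma\}\times\rho^+$. Put $u<_iv$ if a member of $P_i$ forces $u<_{\dot T}v$. By directedness this is a system. Let $\gamma_0$ and $Y$ be given by $\Nar(\rho)$.

In the extension, consider the nodes $v$ of level at least $\gamma_0$ such that every $u\le_Tv$ of level at least $\gamma_0$ is in $Y$. They form a tree of height $\lambda$ with levels of size at most $\rho$. By Fact \ref{fact}(b) it has a cofinal branch, and so does $T$.
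\end{proof}

\section{A variant of Mitchell's forcing and its properties}\label{sec:mitchell}

In this section $\rho$ is regular and $\rho^{<\rho}=\rho$.

\begin{definition}
The forcing $\bB(I)=\bB(\rho,I)$ consists of partial functions $p:\rho\times I\to2$, ordered by reverse inclusion, subject to the following requirement.
\begin{enumerate}
\item[(a)] If $\rho$ is not inaccessible, then $|p|<\rho$ (the \emph{Cohen case}).
\item[(b)] If $\rho$ is inaccessible, then every \emph{column} $\{\nu:(\nu,\xi)\in\dom p\}$ is nonstationary in $\rho$, and at most $\rho$ columns are nonempty (the \emph{Silver case}).
\end{enumerate}
\end{definition}

In both cases $\bB(I)$ is $\rho$-closed and $\bB(I\sqcup I')\cong\bB(I)\times\bB(I')$. We write $p[\tau]$ for the result of overwriting $p$ by the partial function $\tau$.

\begin{lemma}[Fusion]\label{lem:fusion}
Let $\bT$ be $\rho^+$-closed and let $D_\nu\subseteq\bB(I)\times\bT$ be dense open for $\nu<\rho$. Every $(p,q)$ has an extension $(p^*,q^*)$ for which there are sets $A_\nu\subseteq\bB(I)$ of size at most $\rho$, predense below $p^*$, with $A_\nu\times\{q^*\}\subseteq D_\nu$.

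In the Silver case we may take
\[
A_\nu=\{p^*[\tau]\mid\tau:(\nu+1)\times a_\nu\to2\},
\]
where $\la a_\nu:\nu<\rho\ra$ is a continuous $\subseteq$-increasing sequence of subsets of $I$ with $|a_\nu|\le|\nu|$.
\end{lemma}

\begin{proof}
In the Cohen case let $p^*=p$ and treat the sets $D_\nu$ in turn. Choose pairs $(r_i,q_i)\in D_\nu$ with the $r_i$ pairwise incompatible and the $q_i$ decreasing, until the $r_i$ form a maximal antichain $A_\nu$. This takes fewer than $\rho^+$ steps, so the closure of $\bT$ supplies all the lower bounds needed.

In the Silver case we build a decreasing sequence $(p_\nu,q_\nu)$ from $(p,q)$. At limits we take unions in $\bB(I)$ and lower bounds in $\bT$. We choose the sets $a_\nu$ by bookkeeping, so that their union contains the index of every column ever used.

At step $\nu$ let $Z_\nu=(\nu+1)\times a_\nu$ and run through the fewer than $\rho$ maps $\tau:Z_\nu\to2$. If $(p',q')$ is the current pair, choose $(r,q'')\le(p'[\tau],q')$ in $D_\nu$. Add to $p'$ the part of $r$ outside $Z_\nu$, and replace $q'$ by $q''$.

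Let $p^*=\bigcup_\nu p_\nu$ and let $q^*$ be below all $q_\nu$. We need only check that the columns of $p^*$ are nonstationary. If $\gamma$ is a limit ordinal and $\xi\in a_\gamma$, then $(\gamma,\xi)\in Z_\nu$ for all $\nu\ge\gamma$. Hence $(\gamma,\xi)\in\dom p^*$ implies $(\gamma,\xi)\in\dom p_\nu$ for some $\nu<\gamma$. So, on a club, each column of $p^*$ is contained in a diagonal union of nonstationary sets.
\end{proof}

Our forcing follows Mitchell \cite{Mi72}. As in \cite{Ab,CF}, its inaccessible stages anticipate a later forcing. A lottery in the sense of \cite{Ha} makes these stages optional.

\begin{definition}
Define $\bM_\gamma$ by recursion. A condition is a pair $(p,q)$ such that
\begin{enumerate}
\item $p\in\bB(\gamma)$;
\item $q$ is a function on a subset of the interval $(\rho,\gamma)$ of size at most $\rho$;
\item each $q(\xi)$ is a nice $\bM_\xi$-name for a condition in $\dot\bA_\xi$.
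\end{enumerate}
If $\xi$ is inaccessible, $\dot\bA_\xi$ names the lottery sum of $\Add(\xi,1)$ and the trivial forcing, that is, their disjoint union below a new top element. Otherwise it names $\Col(\rho^+,\xi)$.

Put $(p',q')\le(p,q)$ if $p'\supseteq p$, $\dom q'\supseteq\dom q$, and $(p',q')\res\xi\Vdash q'(\xi)\le q(\xi)$ for all $\xi\in\dom q$. For inaccessible $\lambda>\rho$ let $\bM(\rho,\lambda)=\bM_\lambda$.
\end{definition}

Missing values of $q$ are read as trivial conditions. Let $\bT$ be the set of second coordinates, with $q'\le_{\bT}q$ if $\dom q'\supseteq\dom q$ and $\Vdash_{\bM_\xi}q'(\xi)\le q(\xi)$ for all $\xi$.

Suppose $(p',q')\le(p,q)$. Let $q''(\xi)$ name $q'(\xi)$ if this extends $q(\xi)$, and $q(\xi)$ otherwise. Then $q''\le_{\bT}q$, and $(p',q'')$ is equivalent to $(p',q')$. We call this replacement \emph{normalizing}. It shows, as in \cite{Ab}, that the identity is a projection from $\bB(\lambda)\times\bT$ onto $\bM(\rho,\lambda)$.

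\begin{lemma}\label{lem:basic}
Let $\bM=\bM(\rho,\lambda)$ and let $I$ be any set.
\begin{enumerate}
\item[(a)] $\bM\subseteq V_\lambda$, and $\bM\times\bB(I)$ is $\lambda$-c.c.\ and $\rho$-closed. Also $\bT$ is $\rho^+$-closed.
\item[(b)] Every $\rho$-sequence of ordinals added by $\bM\times\bB(I)$ is added by $\bB(\lambda\sqcup I)$. Its range is covered by a ground model set of size $\rho$.
\item[(c)] $\bM\times\bB(I)$ preserves $\rho^+$ and forces $\lambda=\rho^{++}$ and $2^\rho=((\lambda+|I|)^\rho)^V$. Also $\bM$ forces $\lambda^{<\lambda}=\lambda$.
\item[(d)] In the Cohen case, every subset of $\rho$ added by $\bM$ lies in an intermediate extension by $\Add(\rho,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction $\bM_\gamma\in V_\lambda$ for $\gamma<\lambda$. Supports have size at most $\rho$, so the $\Delta$-system lemma gives the chain condition. In particular each inaccessible $\xi>\rho$ stays regular after $\bM_\xi$, so every $\dot\bA_\xi$ is forced to be $\rho^+$-closed. The closure assertions follow by taking lower bounds coordinatewise.

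For (b), apply Lemma \ref{lem:fusion} to $\bB(\lambda\sqcup I)\times\bT$, with $D_\nu$ the set of conditions deciding the $\nu$-th term. Below $(p^*,q^*)$, that term is read off from any member of $A_\nu$ in the generic filter. This also bounds $2^\rho$, and (c) follows from (a), (b) and the collapses at accessible stages. Clause (d) follows from (b) and the $\rho^+$-c.c.\ of Cohen forcing.
\end{proof}

The next lemma adapts Mitchell's argument on fresh sets so that it covers both cases.

\begin{lemma}\label{lem:fresh}
Let $\lambda<\lambda'$ be inaccessible cardinals above $\rho$, let $I\subseteq I'$, and let $G'\times s'$ be generic for $\bM(\rho,\lambda')\times\bB(I')$. Let $G$, $x$ and $s$ be the induced generics for $\bM(\rho,\lambda)$, $\bA_\lambda$ and $\bB(I)$. Then no subset of $\lambda$ in $V[G'][s']$ is fresh over $V[G][x][s]$.
\end{lemma}

\begin{proof}
Write conditions as $(p,q)$ with $p\in\bB=\bB(\lambda'\sqcup I')$ and $q\in\bT$. Let $\bP_1$ consist of those with $\dom q\subseteq\lambda+1$, and let $\bP_0\subseteq\bP_1$ consist of those which also have $p\in\bB(\lambda\sqcup I)$. Restriction to $\bP_e$ is a projection: the restriction of a condition may be replaced by any stronger member of $\bP_e$. Let $W_0\subseteq W_1$ be the corresponding extensions, so $W_0=V[G][x][s]$.

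The model $W_1$ extends $W_0$ by $\bB(I'')^V$, where $I''$ is the set of remaining indices. By Lemma \ref{lem:basic}(a) and Fact \ref{fact}(a), $\bB(I\sqcup I''\sqcup I'')^V$ is $\lambda$-c.c.\ in $V[G][x]$. So in $W_0$ the cardinal $\lambda$ is regular and the square of $\bB(I'')^V$ is $\lambda$-c.c. By Lemma \ref{lem:square}, no subset of $\lambda$ in $W_1$ is fresh over $W_0$.

Suppose then that $(p_0,q_0)$ forces that $\dot b\subseteq\lambda$ is fresh over $W_0$, and hence is not in $W_1$. For a position $z=(\nu,\lambda)$ in the column with index $\lambda\in\lambda'$, let $p^z$ be $p$ with its value at $z$ reversed. Say that $(p,q)$ \emph{splits at $z$} if $z\in\dom p$ and, for some $\gamma<\lambda$, the conditions $(p,q)$ and $(p^z,q)$ decide ``$\gamma\in\dot b$'' in opposite ways. This property is open in $\bB\times\bT$.

\begin{claim}
For each such $z$, the pairs which split at $z$ are dense below $(p_0,q_0)$ in $\bB\times\bT$.
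\end{claim}

\begin{proof}
Let $(p,q)$ be given, with $z\in\dom p$. Since $\dot b$ is forced to be outside $W_1$, there are $\gamma<\lambda$ and extensions $(p',q^0)$, $(p',q^1)$ of $(p,q)$ which have the same restriction to $\bP_1$ and decide ``$\gamma\in\dot b$'' oppositely. Normalize them, so that $q^0,q^1\le_{\bT}q$. They still agree on $\lambda+1$.

Extend $((p')^z,q^0)$ in $\bB\times\bT$ to a pair $(p'',q^2)$ deciding ``$\gamma\in\dot b$''. Choose $e<2$ such that $(p',q^e)$ decides it the other way. Let $q'$ agree with $q^2$ on $\lambda+1$. For $\xi>\lambda$, let $q'(\xi)$ name $q^2(\xi)$ if the generic value at $z$ is $p''(z)$, and $q^e(\xi)$ otherwise. Then $q'\le_{\bT}q$, and in the forcing order
\[
(p'',q')\le(p'',q^2)\quad\text{and}\quad((p'')^z,q')\le(p',q^e).
\]
So $(p'',q')$ splits at $z$.
\end{proof}

Let $D_\nu$ consist of the pairs which split at $(\nu,\lambda)$ or are incompatible with $(p_0,q_0)$ in $\bB\times\bT$. Lemma \ref{lem:fusion} gives $(p^*,q^*)\le(p_0,q_0)$ and sets $A_\nu$. For each $\nu$ and each $r\in A_\nu$ such that $(r,q^*)$ splits at $(\nu,\lambda)$, fix a witness $\gamma$. Let $\delta<\lambda$ be above all these witnesses.

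Take a normalized $(p,q)\le(p^*,q^*)$ and a $\bP_0$-name $\dot y$ such that $(p,q)\Vdash\dot b\cap\delta=\dot y$. Choose $z=(\nu,\lambda)\notin\dom p$, and then $r\in A_\nu$ compatible with $p$. The pair $(r,q^*)$ is compatible with $(p_0,q_0)$, so it splits at $z$ with a witness $\gamma<\delta$. Thus $(p\cup r,q)$ and $(p\cup r^z,q)$ decide ``$\gamma\in\dot y$'' oppositely. This is impossible, because they have the same restriction to $\bP_0$.
\end{proof}

\begin{theorem}\label{thm:nar}
Let $\lambda>\rho$ be weakly compact, let $I$ be any set, and let $\dot\bA$ name either $\Add(\lambda,1)$ or the trivial forcing. Then $(\bM(\rho,\lambda)*\dot\bA)\times\bB(I)$ forces $\Nar(\rho)$.
\end{theorem}

\begin{proof}
Let $(G*x)\times s$ be generic and let $\la<_i:i<\rho\ra$ be a system in the extension. The forcing is $\lambda^+$-c.c., so a name for the system uses at most $\lambda$ indices from $I$. We may therefore assume $I\subseteq\lambda$. Bounded subsets of $\lambda$ in the extension have names in $V_\lambda$, by Fact \ref{fact}(a) and Lemma \ref{lem:basic}(a).

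Let $\cM$ be the transitive collapse of an elementary submodel of a large $H(\chi)$, of size $\lambda$ and closed under shorter sequences, such that $V_\lambda$, the forcing and a name for the system belong to $\cM$. Take $k:\cM\to\cN$ with critical point $\lambda$. By elementarity, Lemmas \ref{lem:basic} and \ref{lem:fresh} apply in $\cN$ to $\bM(\rho,k(\lambda))$.

In a further extension, take an $\cN$-generic $G'\times s'$ for $k(\bM(\rho,\lambda)\times\bB(I))$ which extends $G\times s$, selects $\bA$ at stage $\lambda$, and uses $x$ there. Then take a generic $x'$ for the image of $\bA$, below the condition $\bigcup x$ if $\bA$ is nontrivial. We obtain a lift
\[
k:\cM[G][x][s]\to\cN[G'][x'][s'].
\]

Let $t=(\lambda,0)$ and let $b_i$ be the set of $k(<_i)$-predecessors of $t$. By Fact \ref{fact}(a), $\la b_i:i<\rho\ra\in\cN[G'][s']$. In this model $\lambda$ has cofinality greater than $\rho$, by Lemma \ref{lem:basic}(b). So there is $\gamma_0<\lambda$ such that every $b_i$ whose levels are bounded in $\lambda$ lies below level $\gamma_0$.

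If $b_i$ is unbounded, each of its proper initial segments is an initial segment of the set of $<_i$-predecessors of a node of $b_i$. These segments belong to $\cN[G][x][s]$, and hence so does $b_i$, by Lemma \ref{lem:fresh}. By Lemma \ref{lem:basic}(b), the unbounded $b_i$ all belong to one family of size at most $\rho$ in $\cN[G][x][s]$. Let $Y$ be the union of those members of this family which are subsets of $\lambda\times\rho^+$ with at most one node on each level. Then $Y\in V[G][x][s]$ has at most $\rho$ nodes on each level.

Fix $\delta<\lambda$. The set $Y\cap(\delta\times\rho^+)$ belongs to $\cM[G][x][s]$ and is fixed by $k$. For every $i$, it contains all $k(<_i)$-predecessors of $t$ with levels in $[\gamma_0,\delta)$. By elementarity, the original system has a node of level at least $\delta$ with the same property.
\end{proof}

\section{The forcing construction}\label{sec:model}

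We build both models together. Case A is for Theorem \ref{thm:A} and Case B is for Theorem \ref{thm:B}.

\subsection{The preparation}

Let $E$ be the set of Mahlo cardinals $\alpha\le\kappa$ which are limits of weakly compact cardinals. Then $\kappa\in E$ and $E\cap\kappa$ is unbounded in $\kappa$. For $\alpha\in E$ let $\alpha_*$ be the next weakly compact cardinal of $V$, and in Case B let $\alpha_{**}$ be the one after it. We may assume $\lambda=\kappa_*$ and, in Case B, $\eta=\kappa_{**}$. Define:
\[
\begin{array}{c|c|c|c|c}
 & \sigma_\alpha & \mu_\alpha & \bQ_\alpha & \bC(\alpha,\beta)\\ \hline
\text{A} & \alpha_*^{+(n-2)} & \sigma_\alpha^+ & \bM(\alpha,\alpha_*)\times\bB(\alpha,\sigma_\alpha) & \Col(\mu_\alpha,{<}\beta)\\
\text{B} & \alpha_{**} & \alpha_{**} & \bM(\alpha,\alpha_*)*\dot\bM(\alpha_*,\alpha_{**}) & \bM(\mu_\alpha,\beta)
\end{array}
\]
Let $\bP$ be the reverse Easton iteration of length $\kappa+1$ which uses $\bQ_\alpha$, computed in $V[G_\alpha]$, at each $\alpha\in E$. Let $G$ be $\bP$-generic and put $V^1=V[G]$.

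For $\alpha\in E$ the forcing $\bP_\alpha$ is $\alpha$-c.c.\ and has size $\alpha$. So $\alpha$ is inaccessible in $V[G_\alpha]$, and $\bQ_\alpha$ uses the Silver case at $\alpha$. Let $s_\alpha$ be the generic for all its Silver columns. The second step in Case B uses the Cohen case. The forcing $\bQ_\alpha$ has a dense subset of size $\sigma_\alpha$, and the later stages are closed up to the next member of $E$. By Lemma \ref{lem:basic}, the following hold in $V^1$.
\begin{enumerate}
\item[(P1)] $\alpha$ is inaccessible, $V^1_\alpha\subseteq V[G_\alpha]$, and every subset of $\mu_\alpha$ is in $V[G_{\alpha+1}]$.
\item[(P2)] $\alpha_*=\alpha^{++}$. In Case A, $2^\alpha=\sigma_\alpha=\alpha^{+n}$. In Case B, $2^\alpha=\alpha_*$ and $\mu_\alpha^{<\mu_\alpha}=\mu_\alpha=\alpha^{+4}$. In both cases $2^\alpha\le\sigma_\alpha$ and $2^\alpha<\mu_\alpha$.
\item[(P3)] Every $\alpha$-sequence of ordinals is in $V[G_\alpha][s_\alpha]$, and its range is covered by a set of size $\alpha$ in $V[G_\alpha]$.
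\end{enumerate}

The collapses $\bC(\alpha,\beta)$ are computed in $V^1$, for $\alpha\in E\cup\{\omega\}$ and $\beta\in E$ above $\alpha$, with $\mu_\omega=\omega$. Each is $\mu_\alpha$-closed and $\beta$-c.c., and $\bC(\alpha,\beta)=\bC(\alpha,\kappa)\cap V^1_\beta$.

\begin{lemma}\label{lem:lift}
In $V^1$ there is $j:V^1\to M^1$ with critical point $\kappa$ such that $V^1_{\kappa+1}\subseteq M^1$ and the derived normal measure $U=\{X\subseteq\kappa:\kappa\in j(X)\}$ belongs to $M^1$.
\end{lemma}

\begin{proof}
Let $\sigma=\sigma_\kappa$ and $\Omega=H(\sigma^+)^V$. Take $j:V\to M$ witnessing $H(\sigma^+)$-hypermeasurability. Passing to a hull, we may assume
\[
M=\{j(f)(a)\mid f:V_\kappa\to V,\ a\in\Omega\}.
\]
Then $M$ is closed under $\kappa$-sequences, since $\Omega$ is. The first $\kappa+1$ stages of $j(\bP_\kappa)$ are $\bP$, and $H(\sigma^+)^{V^1}\subseteq M[G]$. As $2^\kappa\le\sigma$ in $V^1$, any lift of $j$ defined in $V^1$ will do.

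By the chain condition, $M[G_\kappa]$ is closed under $\kappa$-sequences in $V[G_\kappa]$. Since $M[G]$ contains all subsets of $\kappa$ in $V^1$, the covering in (P3) shows that $M[G]$ is closed under $\kappa$-sequences in $V^1$.

\emph{The stages below $\kappa$.} Let $\kappa'$ be the next member of $j(E)$ after $\kappa$. In $M[G]$ the rest of $j(\bP_\kappa)$ is $\kappa'$-closed and $j(\kappa)$-c.c., and $|\Omega|<\kappa'$. Each of its maximal antichains has the form $j(f)(a)^G$ with $f:V_\kappa\to V_\kappa$ in $V$ and $a\in\Omega$. For fixed $f$, closure lets us meet all these antichains with one condition. In $V^1$ there are only $\kappa^+$ such $f$, since $(2^\kappa)^V<\kappa_*$. A decreasing sequence of length $\kappa^+$ therefore generates an $M[G]$-generic filter, and $j$ lifts to $V[G_\kappa]$.

\emph{The Silver part.} Write this forcing as $\bB=\bB(\kappa,I)\in V[G_\kappa]$. For $a\subseteq I$ of size at most $\kappa$ in $V[G_\kappa]$, define $\tau_a\in M[G]$ on $(\kappa+1)\times j''a$ by
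\[
\tau_a(\nu,j(\xi))=\Big(\bigcup s_\kappa\Big)(\nu,\xi)\quad(\nu<\kappa),\qquad\tau_a(\kappa,j(\xi))=0.
\]
If $p\in s_\kappa$, its columns are nonstationary, so $j(p)$ is undefined at every $(\kappa,j(\xi))$. Hence the sets $j(p)\cup\tau_a$ are conditions, and they generate a filter containing $j''s_\kappa$.

To check genericity, write a dense open subset of $j(\bB)$ as $j(f)(y)$, where $y\in\Omega$ and $f\in V[G_\kappa]$ maps $V_\kappa$ to dense open subsets of $\bB$. Let $D_\nu=\bigcap f''V_{\nu'}$, where $\nu'$ is the least member of $E$ above $\nu$. These sets are dense open, and $j(\vec D)_\kappa\subseteq j(f)(y)$. By density, some $p^*\in s_\kappa$ and some $\vec a=\la a_\nu:\nu<\kappa\ra$ satisfy Lemma \ref{lem:fusion} for $\vec D$, with $\bT$ trivial. For $a=\bigcup_\nu a_\nu$, continuity gives $j(\vec a)_\kappa=j''a$. So $j(p^*)\cup\tau_a\in j(\vec D)_\kappa$ by elementarity. Thus $j$ lifts to $V[G_\kappa][s_\kappa]$.

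\emph{The remainder.} By (P3), $V^1$ is obtained from $V[G_\kappa][s_\kappa]$ by a forcing in which any $\kappa$ dense open sets have dense intersection. A dense open set $j(f)(y)$ in the image forcing, represented as above, includes $j(\bigcap f''V_\kappa)$. So the pointwise image of the generic filter generates a generic filter, and $j$ lifts to $V^1$.
\end{proof}

From now on we work in $V^1$, and $V_\alpha$ denotes its rank initial segment.

\subsection{Guiding sequences and measure sequences}

Guiding generics are due to Woodin; see \cite{Cu92} for their use with Radin forcing. The following substitute involves no measure.

\begin{lemma}\label{lem:guide}
Each $\alpha\in E$ has a \emph{guiding sequence}: a sequence $\la h_\xi:\xi<\alpha^+\ra$ in $\prod_{\gamma\in E\cap\alpha}\bC(\gamma,\alpha)$ with the following properties.
\begin{enumerate}
\item[(a)] If $\xi<\zeta$, then $h_\zeta(\gamma)\le h_\xi(\gamma)$ for all $\gamma\in E$ in some club of $\alpha$.
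\item[(b)] Given dense open sets $D_\gamma\subseteq\bC(\gamma,\alpha)$, there is $\xi$ with $h_\xi(\gamma)\in D_\gamma$ for all $\gamma\in E\cap\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the functions $F:\alpha\to V_\alpha$ in $V[G_\alpha]$ with $|F(\gamma)|\le2^{|\gamma|}$ for all $\gamma$. There are fewer than $\alpha_*$ of them, so we can list them as $\la F_\xi:\xi<\alpha^+\ra$. Every $f:\alpha\to V_\alpha$ lies in $V[G_\alpha][s_\alpha]$ by (P1) and (P3). Applying the Silver case of Lemma \ref{lem:fusion} to the sets deciding $f(\gamma)$, we find $\xi$ with $f(\gamma)\in F_\xi(\gamma)$ for all $\gamma$.

Choose $h_{\xi+1}(\gamma)\le h_\xi(\gamma)$ below a member of each maximal antichain of $\bC(\gamma,\alpha)$ which belongs to $F_\xi(\gamma)$. This is possible since $2^\gamma<\mu_\gamma$. At a limit $\zeta$, list $\zeta$ as $\la\xi_i:i<\alpha\ra$, allowing repetitions. For all $\gamma\in E$ in some club, $\{h_{\xi_i}(\gamma):i<\gamma\}$ is a chain. Let $h_\zeta(\gamma)$ be a lower bound for these $\gamma$, and trivial for the others. This gives (a).

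For (b), let $f(\gamma)\subseteq D_\gamma$ be a maximal antichain. It is in $V_\alpha$ by the chain condition, so some $F_\xi$ covers $f$, and $h_{\xi+1}$ is as required.
\end{proof}

Let $E^1$ be the set of $\alpha\in E\cap\kappa$ which are weakly compact in $V^1$, and fix a guiding sequence $\la h^\alpha_\xi:\xi<\alpha^+\ra$ for each of them. By recursion on $\alpha\in E^1$ we define a sequence $w_\alpha$ of measures and a family $\cH_\alpha$, and decide whether $\alpha$ belongs to a set $S\subseteq E^1$ of permitted Radin points. The rule for $S$ is \eqref{eq:S} below.

\begin{definition}
Let $w$ be a sequence of normal measures on $\alpha$, each containing $S\cap\alpha$. Let $\cF(w)$ be their intersection, with $\cF(\emptyset)=\mathcal P(\alpha)$, and put
\[
\cH(w)=\{h^\alpha_\xi\res A\mid\xi<\alpha^+,\ A\in\cF(w),\ A\subseteq S\}.
\]
A normal measure $U'$ on $\alpha$ \emph{continues} $w$ if $S\cap\alpha\in U'$ and, for all $Z\subseteq V_\alpha$,
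\begin{equation}\label{eq:coh}
Z\in\cH(w)\iff\{\beta\in S\cap\alpha:Z\cap V_\beta\in\cH_\beta\}\in U'.
\end{equation}
We call $w$ a \emph{measure sequence} if each $w(i)$ continues $w\res i$.
\end{definition}

Choose a measure sequence $w_\alpha$ such that
\begin{equation}\label{eq:max}
\text{every normal measure which continues $w_\alpha$ includes $\cF(w_\alpha)$.}
\end{equation}
To find one, keep appending counterexamples to \eqref{eq:max}. The filter shrinks at each step, so the process ends.

Put $\cF_\alpha=\cF(w_\alpha)$ and $\cH_\alpha=\cH(w_\alpha)$. A set is \emph{positive at $\alpha$} if it meets every member of $\cF_\alpha$, that is, if its intersection with $\alpha$ is in some $w_\alpha(i)$. The members of $\cH_\alpha$ are the \emph{constraints at $\alpha$}. For constraints $H'$ and $H$, possibly at different cardinals, $H'\le H$ means that $\dom H'\subseteq\dom H$ and $H'(\gamma)\le H(\gamma)$ for all $\gamma\in\dom H'$.

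\begin{lemma}\label{lem:coh}
Let $w=w_\alpha$.
\begin{enumerate}
\item[(a)] Given $H_\nu\in\cH_\alpha$ for $\nu<\alpha$, there is $H\in\cH_\alpha$ with $H\res(\nu,\alpha)\le H_\nu$ for all $\nu$. Hence fewer than $\alpha$ constraints have a common lower bound in $\cH_\alpha$.
\item[(b)] If $H\in\cH(w\res i)$, in particular if $H\in\cH_\alpha$, then $H\res\beta\in\cH_\beta$ for $w(i)$-almost all $\beta$.
\item[(c)] If $J_\beta\in\cH_\beta$ for $w(i)$-almost all $\beta$, then there is $J\in\cH(w\res i)$ with $J\res\beta=J_\beta$ for $w(i)$-almost all $\beta$.
\item[(d)] If $i'<i$ and $X\in w(i')$, then $X$ is positive at $w(i)$-almost all $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $\xi$ above the indices of all $H_\nu$ and restrict $h^\alpha_\xi$ to a diagonal intersection, using Lemma \ref{lem:guide}(a). Clause (b) follows from \eqref{eq:coh}, as $H\cap V_\beta=H\res\beta$ for club many $\beta$. In (c), normality gives $J\subseteq V_\alpha$ with $J\cap V_\beta=J_\beta$ almost everywhere, and \eqref{eq:coh} gives $J\in\cH(w\res i)$. If (d) failed, (c) would give a member of $\cH(w\res i)$ whose domain misses $X$, although this domain is in $w(i')$.
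\end{proof}

\subsection{Radin forcing with collapses}

We use a version of the forcing of Radin \cite{Ra} with ordinals as points, in the manner of \cite{Mi82}.

\begin{definition}
Let $\delta\in\{\omega\}\cup(S\cap\alpha)$. A condition in $\bR(\delta,\alpha)$ is a finite sequence
\[
p=\la c_1,\beta_1,H_1,\dots,c_m,\beta_m,H_m\ra,\qquad m\ge1,
\]
such that
\begin{enumerate}
\item $\delta=\beta_0<\beta_1<\dots<\beta_m=\alpha$, and $\beta_k\in S$ for $0<k<m$;
\item $c_k\in\bC(\beta_{k-1},\beta_k)$ and $H_k\in\cH_{\beta_k}$.
\end{enumerate}
The ordinals $\beta_1,\dots,\beta_m$ are its \emph{points}, and the triples $\la c_k,\beta_k,H_k\ra$ are its \emph{blocks}.

An extension of $p$ is a condition obtained by replacing each block $\la c,\beta,H\ra$ by a sequence $\la c_1',\beta_1',H_1',\dots,c_l',\beta_l',H_l'\ra$ with $\beta_l'=\beta$, where
\begin{enumerate}
\item[(3)] $c_1'\le c$, and $H_k'\le H$ for all $k\le l$;
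\item[(4)] $\beta_k'\in\dom H$ and $c_{k+1}'\le H(\beta_k')$ for all $k<l$.
\end{enumerate}
The \emph{stem} of $p$ is the sequence $s\in V_\alpha$ with $p=s\cat\la\alpha,H_m\ra$.
\end{definition}

We complete the recursion by declaring
\begin{equation}\label{eq:S}
\alpha\in S\iff w_\alpha=\emptyset\ \text{ or }\ \bR(\omega,\alpha)\text{ forces that $\alpha$ is singular}.
\end{equation}

By Lemma \ref{lem:lift}, $\kappa\in j(E^1)$. Applying $j$ to the whole recursion therefore provides a guiding sequence and a measure sequence $w_\kappa$ at $\kappa$. They have these properties in $V^1$ too, since $V_{\kappa+1}\subseteq M^1$. We use them to define $\cF_\kappa$, $\cH_\kappa$ and $\bR(\delta,\kappa)$. Thus Lemma \ref{lem:coh} and the next subsection apply to all $\alpha\in E^1\cup\{\kappa\}$. At $\kappa$, \eqref{eq:max} holds in $M^1$.

\subsection{Basic properties of $\bR(\delta,\alpha)$}

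The first lemma is immediate from the definition and Lemma \ref{lem:coh}(a),(b).

\begin{lemma}\label{lem:R}
\begin{enumerate}
\item[(a)] The conditions with a given stem form a directed set. So $\bR(\delta,\alpha)$ is a union of $\alpha$ directed sets. Its size is at most $2^\alpha$.
\item[(b)] Below a condition with a point $\beta<\alpha$, cutting after the block of $\beta$ is an isomorphism onto a cone of $\bR(\delta,\beta)\times\bR(\beta,\alpha)$.
\item[(c)] Let $\la c,\beta,H\ra$ be a block of $p$. For $\cF_\beta$-almost all $\gamma$, replacing it by $\la c,\gamma,H\res\gamma,H(\gamma),\beta,H\ra$ gives an extension of $p$.
\end{enumerate}
\end{lemma}

We need the Prikry property only for conditions with one block. The proof follows the usual one for Radin forcing \cite{Gi}.

\begin{lemma}\label{lem:prikry}
Let $\varphi$ be a sentence of the forcing language. Every condition $\la c,\alpha,H\ra$ has an extension with one block which decides $\varphi$.
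\end{lemma}

\begin{proof}
Let $\psi$ range over $\{\varphi,\neg\varphi\}$. Say that a stem \emph{forces} $\psi$ if some condition with that stem does. For $\beta\in S\cap\alpha$ and a stem $s\in V_\beta$, let $O(s,\psi,\beta)$ be the open set of $d\in\bC(\beta,\alpha)$ such that $s\cat\la\beta,J,d\ra$ is a stem forcing $\psi$ for some $J\in\cH_\beta$.

For each $\beta$ there are only $\beta$ pairs $(s,\psi)$. By closure and Lemma \ref{lem:guide}(b), there is $H^0\in\cH_\alpha$ such that, for all $\beta\in\dom H^0$ and all these pairs, $H^0(\beta)$ either lies in $O(s,\psi,\beta)$ or has no extension there. Put
\[
X(s,\psi)=\{\beta\in\dom H^0:s\in V_\beta\text{ and }H^0(\beta)\in O(s,\psi,\beta)\}.
\]

\begin{claim}
If $X(s,\psi)$ is positive at $\alpha$, then $s$ forces $\psi$.
\end{claim}

\begin{proof}
Let $X=X(s,\psi)\in w_\alpha(i)$. For $\beta\in X$ choose
\[
r_\beta=s\cat\la\beta,J_\beta,H^0(\beta),\alpha,L_\beta\ra\Vdash\psi.
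\]
By Lemma \ref{lem:coh}(c), after shrinking $X$ there is $J\in\cH(w_\alpha\res i)$ with $J\res\beta=J_\beta$ for all $\beta\in X$. Let
\[
X^-=\{\gamma\in\dom J:J\res\gamma\in\cH_\gamma\},\qquad
X^+=\{\gamma\in S\cap\alpha:X\text{ is positive at }\gamma\}.
\]
By Lemma \ref{lem:coh}(b),(d), $X^-$ belongs to the measures before $w_\alpha(i)$, and $X^+$ to those after it. So $X^-\cup X\cup X^+\in\cF_\alpha$. Since $J$ is a restriction of some $h^\alpha_\xi$, Lemma \ref{lem:coh}(a) gives $L\le H^0$ in $\cH_\alpha$ such that
\begin{itemize}
\item $\dom L\subseteq X^-\cup X\cup X^+$;
\item $L(\gamma)\le J(\gamma)$ wherever both are defined;
\item $L\res(\beta,\alpha)\le L_\beta$ for all $\beta\in X$.
\end{itemize}
It suffices to show that every $r\le s\cat\la\alpha,L\ra$ is compatible with some $r_\beta$.

Consider the blocks of $r$ which replace the last block of $s\cat\la\alpha,L\ra$. Take the first whose point is in $X\cup X^+\cup\{\alpha\}$. If this point is not in $X$, then $X$ is positive at it, and Lemma \ref{lem:R}(c) lets us insert a point of $X$ into the block. So we may assume that one of these blocks has a point $\beta\in X$, and that the earlier ones have points in $X^-$.

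Restrict the constraints of those earlier blocks to $\dom J$. Strengthen the constraint at $\beta$ so that it is below $J_\beta$. Restrict the later constraints to ordinals above $\beta$. By the choice of $L$, the resulting condition extends both $r$ and $r_\beta$.
\end{proof}

By normality, choose $H^*\le H,H^0$ in $\cH_\alpha$ whose domain misses every $X(s,\psi)$ which is not positive at $\alpha$. Among the stems of extensions of $\la c,\alpha,H^*\ra$, let $t$ be a shortest one which forces some $\psi$.

Suppose $t=s\cat\la\beta,J,d\ra$. Then $\beta\in\dom H^*$ and $d\le H^0(\beta)$, so $\beta\in X(s,\psi)$. Hence $X(s,\psi)$ is positive and $s$ forces $\psi$. As $s\cat\la\alpha,H^*\ra\le\la c,\alpha,H^*\ra$, this contradicts minimality. So $t=\la c'\ra$ with $c'\le c$, and $\la c',\alpha,H'\ra$ forces $\psi$ for some $H'\le H^*$.
\end{proof}

\begin{lemma}\label{lem:bounded}
$\bR(\delta,\alpha)$ adds no bounded subset of $\mu_\delta$.
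\end{lemma}

\begin{proof}
We use induction on $\alpha$. Let $p$ force $\dot x\subseteq\theta$, where $\theta<\mu_\delta$. The conditions with one block form a $\mu_\delta$-closed order. So if $p$ has one block, repeated use of Lemma \ref{lem:prikry} gives an extension deciding $\dot x$.

Otherwise factor at the last point $\beta<\alpha$ of $p$, so that the upper part has one block. In the extension by $\bR(\beta,\alpha)$, the name $\dot x$ gives an $\bR(\delta,\beta)$-name, coded by a subset of $\bR(\delta,\beta)\times\theta$. This product has size at most $2^\beta<\mu_\beta$. By the first case, an extension of the upper part decides the code. Below it $\dot x$ is added by $\bR(\delta,\beta)$, and the induction hypothesis applies.
\end{proof}

\subsection{The final model}

The next proof uses \eqref{eq:max} to produce a repeat point, and then applies the familiar reflection argument for such points; compare \cite{Ra,Gi}.

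\begin{lemma}\label{lem:regular}
The sequence $w_\kappa$ is nonempty, and some condition of $\bR(\omega,\kappa)$ forces that $\kappa$ is regular.
\end{lemma}

\begin{proof}
The forcing $\bR(\omega,\kappa)$ is $\kappa^+$-c.c., so $V^1$ and $M^1$ have the same antichains and the same nice names for subsets of $\kappa$. By \eqref{eq:S} it is enough to prove $\kappa\notin j(S)$.

Suppose $\kappa\in j(S)$. Then $S\in U$. Since $j(Z)\cap V_\kappa=Z$ for $Z\subseteq V_\kappa$, the measure $U$ continues $w_\kappa$. As $U\in M^1$, \eqref{eq:max} gives $\cF_\kappa\subseteq U$. In particular $w_\kappa\ne\emptyset$, so some $p$ forces that $\dot f:\theta\to\kappa$ is cofinal, where $\theta<\kappa$.

For each $\xi<\theta$ take an antichain $A_\xi$, maximal below $p$, of conditions deciding $\dot f(\xi)$. List $\{p\}\cup\bigcup_\xi A_\xi$ as $r_\nu=s_\nu\cat\la\kappa,H_\nu\ra$ for $\nu<\kappa$, and take $H$ as in Lemma \ref{lem:coh}(a). Since $\dom H\in U$, we may put
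\[
u=\la j(H)(\kappa),\,j(\kappa),\,j(H)\res(\kappa,j(\kappa))\ra.
\]
For every $\nu<\kappa$, the sequence $r_\nu\cat u$ is a condition in $j(\bR(\omega,\kappa))$ extending $j(r_\nu)$. By Lemma \ref{lem:R}(b) in $M^1$, the set $\{r\cat u:r\in A_\xi\}$ is predense below $p\cat u$. Each of its members forces $j(\dot f)(\xi)<\kappa$. So $p\cat u$ forces that $j(\dot f)$ is bounded by $\kappa$. But it extends $j(p)$, which forces that $j(\dot f)$ is cofinal in $j(\kappa)$.
\end{proof}

Let $K$ be $\bR(\omega,\kappa)$-generic over $V^1$, containing a condition as in Lemma \ref{lem:regular}, and put $W=V^1[K]$. Let $C$ be the set of points below $\kappa$ of conditions in $K$. For $\alpha\in C$ let $K_\alpha$ be the induced generic for $\bR(\omega,\alpha)$, and let $K_\omega$ be trivial.

\begin{lemma}\label{lem:final}
\begin{enumerate}
\item[(a)] For $\alpha\in C$, every bounded subset of $\mu_\alpha$ in $W$ lies in $V^1[K_\alpha]$.
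\item[(b)] $C$ is club in $\kappa$. If $\beta$ is the successor of $\alpha$ in $C\cup\{\omega\}$, then $V^1[K_\beta]=V^1[F_\alpha][K_\alpha]$, where $F_\alpha$ is $\bC(\alpha,\beta)$-generic over $V^1$ and mutually generic with $K_\alpha$.
\item[(c)] For such $\alpha$ and $\beta$, the models $W$ and $V^1[F_\alpha]$ have the same cardinals in $(\alpha,\beta]$. There are finitely many, and $\beta$ is one of them.
\item[(d)] In $W$, $\kappa$ is inaccessible. The uncountable limit cardinals below $\kappa$ are the limit points of $C$, and they are singular and strong limit. For $\alpha\in C$, $2^\alpha$ has the same value as in $V^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Factor at $\alpha$. Since $|\bR(\omega,\alpha)|<\mu_\alpha$, Lemma \ref{lem:bounded} shows that the upper factor adds no nice $\bR(\omega,\alpha)$-name for a bounded subset of $\mu_\alpha$.

(b) If $\omega<\gamma<\kappa$ and $\gamma$ is not a point of $p$, restrict the constraint at the next point of $p$ to ordinals above $\gamma$. This forces $C\cap\gamma$ to be bounded in $\gamma$. So $C$ is closed. Let $\beta\in C\cup\{\kappa\}$. If $w_\beta\ne\emptyset$, then $C$ is unbounded in $\beta$ by Lemma \ref{lem:R}(c). If $w_\beta=\emptyset$, then by density some condition in $K$ has a block $\la c,\beta,\emptyset\ra$. The preceding point, or $\omega$ if there is none, is then the predecessor $\alpha$ of $\beta$, and this block contributes the factor $\bC(\alpha,\beta)$ below $c$.

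(c) The forcing for $K_\alpha$ is still a union of $\alpha$ directed sets in $V^1[F_\alpha]$, so it preserves cardinals above $\alpha$. Now use (a) at $\beta$, together with (P2) and the definition of $\bC(\alpha,\beta)$.

(d) By (b) and (c), the uncountable limit cardinals below $\kappa$ are the $\alpha\in C$ with $w_\alpha\neq\emptyset$. They are singular by \eqref{eq:S}. For $\alpha\in C$ the forcing $\bR(\omega,\alpha)$ is $\alpha^+$-c.c.\ and has size at most $2^\alpha$. So by (a) the value of $2^\alpha$ is unchanged, and it is below the next point of $C$. Hence $\kappa$ and the limit points of $C$ are strong limit. Finally, $\kappa$ is regular by the choice of $K$.
\end{proof}

\section{The tree property at double successors of singular cardinals}\label{sec:A}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $W$ from Case A. By Lemma \ref{lem:final} and (P2), $\kappa$ is inaccessible. Moreover each singular cardinal $\delta<\kappa$ belongs to $C$, is strong limit, and satisfies $\delta^{++}=\delta_*$ and $2^\delta=\sigma_\delta=\delta^{+n}$.

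The cardinal $\delta_*$ is weakly compact in $V[G_\delta]$. Theorem \ref{thm:nar}, with $\dot\bA$ trivial and $I=\sigma_\delta$, gives $\Nar(\delta)$ in $V[G_{\delta+1}]$. By (P1) it holds in $V^1$. Lemma \ref{lem:centered} gives $\TP(\delta_*)$ in $V^1[K_\delta]$, and this model has the same subsets of $\delta_*$ as $W$.
\end{proof}

\section{The tree property at all regular even cardinals}\label{sec:B}

Take $W$ from Case B. By Lemma \ref{lem:final}, $\min C=\aleph_2$. For successive points $\alpha<\beta$ of $C$, the cardinals of $W$ in $[\alpha,\beta]$ are
\[
\alpha<\alpha^+<\alpha_*<\alpha_*^+<\alpha_{**}<\alpha_{**}^+<\beta.
\]
By induction every point of $C$ is even. The limit points are singular. So the uncountable regular even cardinals below $\kappa$ are $\min C$ and the cardinals $\alpha_*,\alpha_{**},\beta$ for such pairs $\alpha<\beta$.

\begin{lemma}\label{lem:three}
For $\alpha\in C$, the model $V^1[F_\alpha]$ satisfies $\Nar(\alpha)$, $\Nar(\alpha_*)$ and $\Nar(\alpha_{**})$.
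\end{lemma}

\begin{proof}
Write $V[G_{\alpha+1}]=V[G_\alpha][g][h]$, where $g*h$ is generic for $\bQ_\alpha$. It suffices to place each system in an inner model to which Theorem \ref{thm:nar} applies, with $I=\emptyset$.

A subset of $\alpha_*$ in $V^1[F_\alpha]$ lies in $V[G_{\alpha+1}]$, by closure and (P1). By Lemma \ref{lem:basic}(d), it lies in an intermediate extension of $V[G_\alpha][g]$ by $\Add(\alpha_*,1)$. As $\alpha_*$ is weakly compact in $V[G_\alpha]$, we get $\Nar(\alpha)$.

A subset of $\alpha_{**}$ in $V^1[F_\alpha]$ lies in an intermediate extension $V^1[x]$ by $\Add(\alpha_{**},1)$, again by Lemma \ref{lem:basic}(d). A nice name for it is coded by a subset of $\alpha_{**}$, so it lies in $V[G_\alpha][g][h][x]$. As $\alpha_{**}$ is weakly compact in $V[G_\alpha][g]$, we get $\Nar(\alpha_*)$.

Finally, $F_\alpha$ is $\bM(\alpha_{**},\beta)$-generic over $V^1$, and the successor $\beta$ of $\alpha$ in $C$ is weakly compact in $V^1$. This gives $\Nar(\alpha_{**})$.
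\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Clauses (a) and (c) are in Lemma \ref{lem:final}(d). Let $\alpha<\beta$ be successive in $C$. The forcing $\bR(\omega,\alpha)$ is a union of $\alpha$ directed sets in $V^1[F_\alpha]$. By Lemmas \ref{lem:three} and \ref{lem:centered}, the cardinals $\alpha_*$, $\alpha_{**}$ and $\beta$ have the tree property in $V^1[F_\alpha][K_\alpha]=V^1[K_\beta]$. They have it in $W$, which has no further subsets of $\beta$.

Similarly, Theorem \ref{thm:nar} gives $\Nar(\omega)$ in $V^1[F_\omega]$, so $\min C$ has the tree property there and in $W$. K\"onig's lemma covers $\aleph_0$.
\end{proof}

\begin{remark}\label{rem:local}
To make $\kappa$ itself into $\aleph_\omega$, use the measure sequence $w_\kappa\res1$ at $\kappa$. By \eqref{eq:coh} with $Z=\emptyset$, its measure concentrates on points $\beta$ with $w_\beta=\emptyset$. Force below a condition with one block whose constraint allows only such points. Then $C$ has order type $\omega$, and the arguments above show that $\kappa=\aleph_\omega$ is strong limit and that every $\aleph_{2m}$ has the tree property. The first case of Lemma \ref{lem:three} also proves $\Nar(\kappa)$ in $V^1$. So Lemma \ref{lem:centered} gives the tree property at $\kappa_*=\aleph_{\omega+2}$.

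The construction works equally well if $\alpha_*$ is the next measurable cardinal, $\alpha_{**}$ is the next weakly compact cardinal after it, and $E$ consists of Mahlo limits of measurable cardinals. This gives \cite[Theorem 1.3]{Go} with $\lambda$ the least measurable cardinal above $\kappa$, which is the choice made in the proof there.
\end{remark}

\end{document}
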